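\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Sharp global estimates for the horizontal heat kernel on the anti-de Sitter spaces and related twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds, at all times and all points, for the horizontal heat kernels of the complex, quaternionic and octonionic anti-de Sitter fibrations and of the twistor space of $\bH H^n$. We also obtain an asymptotic formula which is uniform up to the cut locus and at spatial infinity, and the exact rate of equidistribution along the fibers in large time.
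\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the size of the horizontal heat kernel $p_t$ of the quaternionic anti-de Sitter fibration
\[
\mathbf{SU}(2)\to \mathbf{AdS}^{4n+3}(\bH)\to \bH H^n
\]
and of its relatives. The kernel depends on the radial coordinate $r$ of the base and the radial coordinate $\eta$ of the fiber. The main theorem of Baudoin, Demni and Wang \cite{BDW} writes it as a series of oscillatory integrals of a real hyperbolic heat kernel. From this they derive small time asymptotics at a fixed point with $\eta<\pi$, in four separate cases. Similar formulas exist for the complex fibration \cite{Bo,W,BD} and the octonionic one \cite{BC}. In \cite{BC}, sharp heat kernel estimates are mentioned as a possible future application.

We treat all these spaces at once. Let $m\ge1$ be an integer, let $0\le k<m$, and let $F$ be the round sphere of dimension $\ell\ge1$ and radius $R$. Consider
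\[
L=J_k+\tanh^2r\,\Delta_F,\qquad J_k=\frac{\partial^2}{\partial r^2}+\big((2m-1)\coth r+(2k+1)\tanh r\big)\frac{\partial}{\partial r}.
\]
By \cite{W,BDW,BC}, this is the radial part of the horizontal Laplacian in the following cases.
\[
\begin{array}{l|cccc}
 & m&k&\ell&R\\ \hline
\mathbf{AdS}^{2n+1}(\C)&n&0&1&1\\
\mathbf{AdS}^{4n+3}(\bH)&2n&1&3&1\\
\mathbf{AdS}^{15}(\mathbb O)&4&3&7&1\\
\text{twistor space }\C H^{2n+1}_1&2n&1&2&1/2
\end{array}
\]
Let $p_t(r,\eta)$, $\eta\in[0,\pi R]$, be the heat kernel of $L$ issued from $(0,0)$. For $r>0$ put $\varphi_1=\arccos(-1/\cosh r)$ and
\begin{equation}\label{dist}
d^2=d(r,\eta)^2=\max_{0\le z<\varphi_1}\big\{(z+\eta)^2-\arccos^2(\cosh r\cos z)\big\},
\end{equation}
where $\arccos^2X=-\operatorname{arccosh}^2X$ for $X>1$. By continuity, $d(0,\eta)^2=\eta^2+2\pi\eta$. In the geometric cases $d$ is the sub-Riemannian distance (Remark \ref{cc}). Our main result is the following.

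\begin{theorem}\label{main}
Let $\tau=\min(1,t)\min(1,t+d^2)$. For all $t>0$, $r\ge0$ and $\eta\in[0,\pi R]$,
\[
p_t(r,\eta)\asymp\frac{1+r}{t^{3/2}}\Big(1+\frac{1+r}{t}\Big)^{m-\frac32}\Big(\frac{t+d^2}{t+rd}\Big)^{m-\frac12}\,
\frac{e^{-(m+k)^2t-(m+k)r-\frac{d^2}{4t}}}{\tau^{\ell/2}\,\min(1,t+\pi R-\eta)^{(\ell-1)/2}}.
\]
Here $\asymp$ means that the ratio lies between two positive constants depending only on $m,k,\ell,R$.
\end{theorem}

We also find the exact asymptotics. Let $\varphi$ be the maximizer in \eqref{dist}, let $s_a$ be the heat kernel of $F$ at time $a$, and set
\[
\alpha=\frac{\eta}{\eta+\varphi},\qquad V=\sinh^2r\,\frac{1-\sigma\cot\sigma}{\sin^2\sigma},\qquad B_\nu(x)=\sqrt{2\pi x}\,e^{-x}I_\nu(x),
\]
where $\sigma^2=\arccos^2(\cosh r\cos\varphi)$ and $I_\nu$ is the modified Bessel function.

\begin{theorem}\label{asym}
Fix $T>0$. As $d^2/t\to\infty$, uniformly in $t\le T$, $r\ge0$ and $\eta\in[0,\pi R]$,
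\begin{equation}\label{asym1}
p_t(r,\eta)\sim\frac{e^{-(m^2+2mk+k^2\alpha)t}}{(4\pi t)^m\cosh^kr}\Big(\frac d{\sinh r}\Big)^m\sqrt{\frac\alpha V}\;B_{m-1}\Big(\frac{rd}{2t}\Big)\,s_{\alpha t}(\eta)\,e^{\frac{\eta^2}{4\alpha t}-\frac{d^2}{4t}}.
\end{equation}
If in addition $t\to0$, then uniformly
\begin{multline}\label{asym2}
p_t(r,\eta)\sim\frac{(d/\sinh r)^m\,e^{-d^2/4t}}{(4\pi t)^{m+\ell/2}\cosh^kr\,\sqrt V}\Big(\frac{\eta+\varphi}{R\sin(\eta/R)}\Big)^{\frac{\ell-1}2}\\
\times B_{m-1}\Big(\frac{rd}{2t}\Big)B_{\frac\ell2-1}\Big(\frac{R(\eta+\varphi)}{t}\cot\frac{\eta}{2R}\Big).
\end{multline}
For $r=0$, $\eta=0$ or $\eta=\pi R$, the right-hand sides are defined by continuity.
\end{theorem}

The two Bessel factors describe the transitions to the vertical axis $r=0$ and to the antipodal set $\eta=\pi R$. In large time, $p_t$ is governed by the heat kernel $h_t(r)$ of the base operator $J_k$.

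\begin{theorem}\label{large}
Let $\lambda_1=\ell/R^2$ and $\nu=\sqrt{k^2+\lambda_1}$. For $t\ge1$,
\[
\sup_{r,\eta}\Big|\frac{\operatorname{vol}(F)\,p_t(r,\eta)}{h_t(r)}-1\Big|\asymp e^{-\lambda_1t}\times
\begin{cases}1,&\nu<m,\\ t,&\nu=m,\\ t^{3/2}e^{(\nu-m)^2t},&\nu>m.\end{cases}
\]
\end{theorem}

Estimates of this precision are known for the Riemannian heat kernels of rank one spaces \cite{DM,ADY,NSS}. In sub-Riemannian geometry they are known for Heisenberg and H-type groups \cite{HM,BGG,E,Li,LZ}, where a Bessel transition already appears, and for some other models with dilations \cite{LMZ,CLTY}. General results at the cut locus \cite{BBN,NS} are local and concern small times. To our knowledge, Theorem \ref{main} is new for each space in the table, including $\mathbf{AdS}^3(\C)=\mathbf{SL}(2,\R)$.

\medskip

The proof combines two ingredients.
\begin{itemize}
\item The kernel is a positive mixture of heat kernels of the fiber, and up to an explicit weight the mixing measure depends neither on $k$ nor on $F$. This rests on the skew-product and Girsanov arguments of \cite{BW,BDW2}.
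\item The phase in \eqref{dist} is the Cauchy transform of a positive measure. This gives a contour on which the saddle point method is uniform. The representation comes from the quasi-momentum map of Marchenko and Ostrovskii \cite{MO}. It replaces the partial fraction expansion of $z\cot z$ used on step-two groups, where Li \cite{Li2} expresses distances by formulas like \eqref{dist}.
\end{itemize}
Section \ref{sec-geo} studies the fiber, the phase and the distance. Section \ref{sec-ker} proves the three theorems. Section \ref{sec-ex} specializes them to $\mathbf{AdS}^{4n+3}(\bH)$ and the twistor space, and Section \ref{sec-fur} lists what is left open.

\section{Geometry of the anti-de Sitter fibrations}\label{sec-geo}

Throughout, $c=\cosh r$. Implicit constants may depend on $m,k,\ell,R$ and on parameters declared fixed. Since our estimates are uniform, we may assume $r>0$ and $\eta>0$ when convenient and conclude by continuity.

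\subsection{Heat kernels of the hyperbolic space and of the fiber}

The kernel $h_t$ is taken with respect to
\[
dv_k=\operatorname{vol}(\bS^{2m-1})\sinh^{2m-1}r\cosh^{2k+1}r\,dr,
\]
and $p_t$ with respect to $dv_k\,d\mathrm{vol}_F$. For $\mathbf{AdS}^{4n+3}(\bH)$ this is the normalization of \cite{BDW}.

For $X=\cos\sigma>-1$ let
\[
g(X)=\frac{\sigma}{\sin\sigma}=-\frac12\frac{d}{dX}\arccos^2X=\int_0^\infty\frac{du}{X+\cosh u}.
\]
Then $(-1)^jg^{(j)}>0$ and $(1-X^2)g'=Xg-1$. For bounded $X$ we have $g\asymp(1+X)^{-1/2}$ and $-g'\asymp g^3$, with $-g'\sim g^3/\pi^2$ as $X\to-1$. For $X\ge0$ we have $g\asymp\log(2+X)/(2+X)$ and $-g'\asymp g/(2+X)$.

The heat kernel of the real hyperbolic space $H^{2m+1}$, as a function of the hyperbolic cosine of the distance, is (see \cite{DM})
\[
q_t(\cos\sigma)=\frac{e^{-m^2t}}{(2\pi)^m\sqrt{4\pi t}}\,A_t\,e^{\sigma^2/4t},\qquad A_t=e^{-\sigma^2/4t}\Big(\frac1{\sin\sigma}\frac{d}{d\sigma}\Big)^me^{\sigma^2/4t}.
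\]
By induction, $A_t=\sum_{j=1}^m(2t)^{-j}f_j$. Here $f_m=g^m$, and $f_j$ is a combination, with nonnegative coefficients, of products of $j$ functions $(-\partial_X)^ig$ whose orders add up to $m-j$.

These functions are even and meromorphic in $\sigma$. Let $\chi=(1+|g|)/(1+|\sigma|)$. Inspection at $\sigma=\pm\pi$ and at infinity gives $|\partial_X^ig|\lesssim|g|^{1+i}\chi^i$ for $|\re\sigma|\le3\pi/2$. Hence, in this strip,
\begin{equation}\label{amp}
\Big|A_t-\Big(\frac g{2t}\Big)^m\Big|\lesssim\Big|\frac gt\Big|^m\sum_{i=1}^{m-1}(t\chi)^i.
\end{equation}
In particular $A_t\asymp(g/t)^m$ for $\sigma\in i\R$ and bounded $t$.

Next let $\gamma_a(\eta)=(4\pi a)^{-1/2}e^{-\eta^2/4a}$, $W_a=s_a/\gamma_a$ and $\kappa=(\ell-1)/2$. Recall that $B_\nu(x)\asymp(x/(1+x))^{\nu+1/2}$, that $B_\nu(x)\to1$ as $x\to\infty$, and that $B_\nu(x')/B_\nu(x)\to1$ uniformly as $x'/x\to1$. The two-sided bound in the next lemma and the reduction formula in its proof are from \cite{NSS}.

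\begin{lemma}\label{sphere}
As $a\to0$, uniformly in $\eta\in[0,\pi R]$,
\begin{equation}\label{W}
W_a(\eta)\sim\Big(\frac{\eta}{4\pi aR\sin(\eta/R)}\Big)^{\kappa}B_{\frac\ell2-1}\Big(\frac{R\eta}{a}\cot\frac\eta{2R}\Big).
\end{equation}
For $a,a'\le T$, we have $W_a(\eta)\asymp a^{-\kappa}(a+\pi R-\eta)^{-\kappa}$, and $W_{a'}/W_a\to1$ uniformly as $a'/a\to1$.
\end{lemma}

\begin{proof}
By scaling, take $R=1/2$. Write the points of the unit sphere $\bS^{2\ell-1}$ as $(\cos\eta\,\theta,\sin\eta\,\theta')$ with $\theta,\theta'\in\bS^{\ell-1}$. On functions of $\eta$ its Laplacian acts as the radial Laplacian of $F$. So its heat kernel $\tilde s_a$ satisfies
\[
s_a(\eta)=\int_{\bS^{\ell-1}}\tilde s_a(\psi)\,d\theta,\qquad\cos\psi=\theta_1\cos\eta .
\]
The function $\tilde s_a$ is decreasing, and the classical expansion off the cut locus gives
\[
\tilde s_a(\psi)\sim(4\pi a)^{\frac12-\ell}(\psi/\sin\psi)^{\ell-1}e^{-\psi^2/4a}\quad\text{uniformly for }\psi\le3\pi/4 .
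\]
The set where $\psi^2-\eta^2\ge\sqrt a$ therefore contributes $O(a^{-\ell}e^{-1/(4\sqrt a)})e^{-\eta^2/4a}$, which is negligible. On its complement, uniformly,
\[
\frac{\psi^2-\eta^2}{4a}=\frac1{2a}\int_{\theta_1\cos\eta}^{\cos\eta}g(X)\,dX\sim x(1-\theta_1),\qquad x=\frac{\eta\cot\eta}{2a}.
\]
Now \eqref{W} follows from $\int_{\bS^{\ell-1}}e^{-x(1-\theta_1)}d\theta=(2\pi/x)^\kappa B_{\ell/2-1}(x)$. The other claims follow from \eqref{W} for small $a$, and from continuity and positivity for $a$ bounded below.
\end{proof}

\subsection{The phase function}

Let $\Omega=\C\setminus\{z\in\R:|z|\ge\varphi_1\}$. Note that $\pi/2<\varphi_1<\pi$.

\begin{lemma}\label{comb}
There is a holomorphic function $\sigma$ on $\{\im z>0\}$, continuous up to $\R$, such that $\cos\sigma=c\cos z$, $\im\sigma>0$, and $\sigma-z\to i\log c$ as $\im z\to\infty$. If $\re z\in[j\pi/2,(j+1)\pi/2]$ with $j\in\mathbb Z$, then $\re\sigma$ lies in the same interval. The function $\sigma^2$ extends holomorphically to $\Omega$, equals $\arccos^2(c\cos z)$ on $(-\varphi_1,\varphi_1)$, and satisfies
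\begin{equation}\label{cauchy}
\sigma^2=z^2-r^2+\int_{\varphi_1}^\infty\Big(\frac1{v-z}+\frac1{v+z}-\frac2v\Big)\omega(dv)
\end{equation}
for a positive measure $\omega$.
\end{lemma}

\begin{proof}
For $|u|\le1$ put
\[
b(u)=\frac c2\Big(1+u+\sqrt{1-ue^{2i\varphi_1}}\,\sqrt{1-ue^{-2i\varphi_1}}\Big),
\]
with principal square roots. Then $\re b\ge0$, $b(0)=c$ and $b^2-c(1+u)b+u=0$. So $b$ does not vanish on the closed disc. The function $\sigma=z+i\log b(e^{2iz})$ solves $\cos\sigma=c\cos z$. Moreover $\sigma-z$ is bounded and $|\re(\sigma-z)|\le\pi/2$.

If $\sigma$ is real then so is $z$. By connectedness, $\im\sigma>0$ when $\im z>0$. The real and imaginary parts of $\cos\sigma=c\cos z$ then show that $\re\sigma$ and $\re z$ lie in the same quadrant modulo $2\pi$. They therefore lie in the same interval $[j\pi/2,(j+1)\pi/2]$. This identifies the boundary values on $(-\varphi_1,\varphi_1)$, and $\sigma^2$ extends to $\Omega$ by reflection, as an even function.

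The function $(\sigma^2-z^2+r^2)/z^2$ is holomorphic on $\Omega$ and is $O(1/|z|)$ at infinity. Cauchy's formula gives \eqref{cauchy} with $\omega(dv)=\pi^{-1}\im\sigma^2(v+i0)\,dv$. This density equals $2\pi^{-1}\re\sigma\,\im\sigma$, which is nonnegative for $v>0$.
\end{proof}

We extend $\sigma$ to the lower half-plane by reflection. On $\Omega$ define
\[
\Phi(z)=(z+\eta)^2-\sigma^2,\qquad G(z)=\frac{\sigma}{\sin\sigma},\qquad V(z)=-\frac12\Phi''(z).
\]
We have $(\sigma^2)'=2cG\sin z$. Differentiating this and \eqref{cauchy}, and using $(1-X^2)g'=Xg-1$, we get
\begin{align}
G(z)&=\frac{z}{c\sin z}\Big(1+\int\frac{2v\,\omega(dv)}{(v^2-z^2)^2}\Big),\label{G}\\
V(z)&=\int\Big(\frac1{(v-z)^3}+\frac1{(v+z)^3}\Big)\omega(dv)=-g'(c\cos z)\sinh^2r,\label{V}
\end{align}
the last expression for real $z$. Thus $V$ is positive and increasing on $[0,\varphi_1)$, and $V_0:=V(0)=r\coth r-1$.

Taking $z=iy$ in \eqref{cauchy} shows that, if $\cosh\varrho=c\cosh y$, then
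\begin{equation}\label{real}
V_0\frac{y^2}{1+y^2}\le\varrho^2-r^2-y^2\le V_0y^2.
\end{equation}

\subsection{The sub-Riemannian distance}

On $[0,\varphi_1)$ the function $\Phi$ is strictly concave, with $\Phi'(0)=2\eta$ and $\Phi'\to-\infty$ at $\varphi_1$. So the maximizer $\varphi$ exists and is unique, and $V(\varphi)$ is the quantity $V$ of the introduction.

Put $g_*=G(\varphi)$ and $\delta=\varphi_1-\varphi$. From $\Phi'(\varphi)=0$ and $d^2=\Phi(\varphi)$ we obtain
\begin{equation}\label{saddle}
\eta+\varphi=cg_*\sin\varphi,\quad\eta=\int_0^\varphi V(z)\,dz,\quad d=g_*\sinh r,\quad\frac{\partial (d^2)}{\partial(\eta^2)}=\frac1\alpha .
\end{equation}

\begin{lemma}\label{sizes}
Fix $H>0$ and let $\eta\le H$. Then
\[
\max(r^2,\pi\eta)\le d^2-\eta^2\le r^2+2\pi\eta,\qquad\alpha\asymp\min(1,d^2).
\]
If $r\le1$, then $g_*\asymp d/r$, $V\asymp d^3/r$ and $\delta\gtrsim r/d$. If $r\ge1$, then $d\asymp V\asymp r$, $1+c\cos\varphi\asymp c$ and $\delta\gtrsim1$. In both cases
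\[
V\delta^2\gtrsim d\tanh r,\qquad V\delta\gtrsim d\min(1,d).
\]
\end{lemma}

\begin{proof}
The lower bounds on $d^2$ are $\Phi(0)$ and $\Phi(\pi/2)$. The upper bound holds because the integral in \eqref{cauchy} is nonnegative on $[0,\varphi_1)$. Let $X=c\cos\varphi$.

Suppose $r\ge1$. Then $d\asymp r$, so $g(X)=d/\sinh r\asymp g(c)$. This forces $1+X\asymp c$, and then $V\asymp r$ by \eqref{V}. Also $1+X=c(\cos\varphi-\cos\varphi_1)\le c\delta$. Finally $\eta\ge V_0\varphi\gtrsim\varphi$, so $\alpha\asymp1$.

Suppose $r\le1$. Then $g_*\asymp d/r$ and $V\asymp r^2g_*^3$. On $[0,\pi/2]$ we have $V(z)\asymp r^2$. If $\varphi\le\pi/2$, it follows that $\eta\asymp r^2\varphi$ and $\alpha\asymp r^2\asymp d^2$; moreover $\delta\ge\varphi_1-\pi/2\gtrsim1$. If $\varphi\ge\pi/2$, it follows that $\eta\gtrsim r^2$ and $\alpha\asymp\eta\asymp d^2$. In this case
\[
g_*^{-2}\asymp1+X\le c\,\delta\sin\varphi=\delta(\eta+\varphi)/g_*,
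\]
so $\delta\gtrsim1/g_*$.
\end{proof}

\begin{remark}\label{cc}
Theorem \ref{main} gives $-4t\log p_t\to d^2$ as $t\to0$. By L\'eandre's theorem, in the noncompact form of \cite{BN}, this limit is the squared sub-Riemannian distance. The proofs below do not use this identification.
\end{remark}

\section{The subelliptic heat kernel}\label{sec-ker}

\subsection{A positive representation}

Let $r(s)$ be the diffusion generated by $J_k$ and started at $0$. Define the clock $\mathcal A_t=\int_0^t\tanh^2r(s)\,ds$. Let $\mu^k_{t,r}$ be $h_t(r)$ times the law of $\mathcal A_t$ under the bridge ending at $r(t)=r$. This is a positive measure on $[0,t]$. We write $\mu=\mu^0_{t,r}$ and
\[
Q(\lambda)=\int_\R e^{\lambda y}q_t(c\cosh y)\,dy .
\]

\begin{proposition}\label{mix}
We have $\mu^k_{t,r}(da)=c^{-k}e^{-2mkt-k^2a}\mu(da)$, and
\begin{equation}\label{rep}
p_t(r,\eta)=\int s_a(\eta)\,\mu^k_{t,r}(da),\qquad\int e^{-\lambda^2a}\mu(da)=e^{-\lambda^2t}Q(\lambda).
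\end{equation}
\end{proposition}

\begin{proof}
By the Feynman--Kac formula, $\int e^{-\lambda a}\mu^k_{t,r}(da)$ is the kernel from $0$ to $r$ of $e^{t(J_k-\lambda\tanh^2r)}$. Expansion in eigenfunctions of $\Delta_F$ gives the first formula in \eqref{rep}. The relation between $\mu^k_{t,r}$ and $\mu$ follows from
\[
J_k=c^{-k}\big(J_0-k^2\tanh^2r-2mk\big)c^k,\qquad dv_k=c^{2k}dv_0.
\]

In Fermi coordinates around a geodesic, the metric of $H^{2m+1}$ is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dy^2$. The hyperbolic cosine of the distance to the origin is $c\cosh y$, and the Laplacian acts on functions of $(r,y)$ as $J_0+(1-\tanh^2r)\partial_y^2$. A Fourier transform in $y$ gives
\[
Q(i\lambda)=\int e^{-\lambda^2(t-a)}\mu(da),\qquad\lambda\in\R .
\]
Both sides are entire in $\lambda$, and the last formula follows.
\end{proof}

\begin{remark}
For $m=2n$, $k=1$ and $F=\mathbf{SU}(2)$, expand $s_a$ in Chebyshev polynomials and integrate by parts once in each $Q(j+1)$. Then \eqref{rep} becomes the formula of \cite[Theorem 1.1]{BDW}.
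\end{remark}

Define $P_t(r,\eta)=\int\gamma_a(\eta)\mu(da)$ for $\eta\ge0$. This is the heat kernel of the universal cover of $\mathbf{AdS}^{2m+1}(\C)$. Fourier inversion in \eqref{rep} gives the formula of \cite{Bo,W,BD}:
\begin{equation}\label{P}
P_t(r,\eta)=\frac1{\sqrt{4\pi t}}\int_\R e^{\frac{(y-i\eta)^2}{4t}}q_t(c\cosh y)\,dy=\frac{C_t}{i}\int_{i\R}A_t\,e^{-\Phi(z)/4t}dz,
\end{equation}
where $C_t=e^{-m^2t}(2\pi)^{-m}(4\pi t)^{-1}$. Fubini's theorem applies because $e^{y^2/4t}q_t(c\cosh y)$ decays exponentially. For the same reason all negative moments of $\mu$ are finite.

Let $\mathbb P_\eta$ be the probability measure $\gamma_a(\eta)\mu(da)/P_t(r,\eta)$, with expectation $\E_\eta$. Then
\begin{align}
p_t(r,\eta)&=c^{-k}e^{-2mkt}P_t(r,\eta)\,\E_\eta\big[e^{-k^2a}W_a(\eta)\big],\label{transfer}\\
\frac{P_t(r,\eta')}{P_t(r,\eta)}&=\E_\eta\big[e^{-(\eta'^2-\eta^2)/4a}\big].\label{laplace}
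\end{align}
We first estimate $P_t$. We then use \eqref{laplace} to locate $a$ under $\mathbb P_\eta$, and conclude with \eqref{transfer}.

\subsection{Uniform asymptotics in the complex case}

\begin{proposition}\label{line}
Fix $T,H>0$. As $d^2/t\to\infty$, uniformly in $t\le T$, $r\ge0$ and $\eta\le H$,
\[
P_t(r,\eta)\sim\frac{e^{-m^2t}\,g_*^m}{(4\pi t)^{m+1/2}\sqrt V}\,B_{m-1}\Big(\frac{rd}{2t}\Big)e^{-d^2/4t}.
\]
\end{proposition}

\begin{proof}
It suffices to consider sequences of parameters along which $rd/t$ either tends to infinity or stays bounded. The integrand in \eqref{P} is holomorphic on $\Omega$. In the strip $0\le\re z\le3\pi/2$ it tends to $0$ as $|\im z|\to\infty$, by Lemma \ref{comb} and \eqref{amp}. This justifies the changes of contour below.

\medskip\noindent\emph{Case 1: $rd/t\to\infty$.} Here $B_{m-1}(rd/2t)\to1$. Since $t\le T$, we also have $d\tanh r/t\to\infty$. So $\Lambda:=V\delta^2/t\to\infty$ by Lemma \ref{sizes}. We move the contour to $\varphi+\Gamma$, where
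\[
\Gamma=\big\{w:\ \re w=\min(|\im w|/\sqrt3,\ 1/2)\big\}.
\]
For $w\in\Gamma$ put $\xi=\min(1,|w|)$ and $\vartheta=\arg w$. Then $\re w=\xi/2$ and $\cos2\vartheta\le-1/2$.

\emph{The phase.} Let $u_\pm=v\pm\varphi$. By \eqref{cauchy} and $\Phi'(\varphi)=0$,
\begin{equation}\label{taylor}
\Phi(\varphi+w)-d^2=-\int\Big(\frac{w^2}{u_-^2(u_--w)}+\frac{w^2}{u_+^2(u_++w)}\Big)\omega(dv).
\end{equation}
On $\Gamma$ we have
\[
-\re\frac{w^2}{u_\pm\pm w}=\frac{|w|^2\big(u_\pm|\cos2\vartheta|\mp\xi/2\big)}{|u_\pm\pm w|^2}.
\]
With the upper signs this is nonnegative, because $u_+\ge\pi/2$. With the lower signs it is at least $\xi^2/(2(u_-+\xi))$. Since $u_-\ge\delta$ and $\int u_-^{-3}\omega(dv)\ge V/2$, we conclude that
\begin{equation}\label{descent}
\re\Phi(\varphi+w)-d^2\ge\frac V4\,\frac{\delta\,\xi^2}{\delta+\xi},\qquad w\in\Gamma .
\end{equation}

\emph{The amplitude.} For $z=\varphi+w$ with $w\in\Gamma$, we have $|v+z|\ge u_+$, $|v-z|\ge\frac{\sqrt3}2u_-$ and $|\pi-z|\ge\frac{\sqrt3}2(\pi-\varphi)$. Also $0\le\re z\le\pi+1/2$. Hence \eqref{G} gives $|G(z)|\lesssim g_*e^{-|w|/2}$.

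If $r\le1$, then $t\chi\lesssim td/r\lesssim t/(rd)\to0$ on the whole contour. If $r\ge1$, then $t\chi\lesssim1$ on the contour. In either case \eqref{amp} yields
\begin{equation}\label{ampG}
|A_t|\lesssim(g_*/t)^me^{-|w|/2}.
\end{equation}

Now let $w=o(\delta)$. Then $\Phi(z)-d^2\sim-Vw^2$ by \eqref{taylor}, and $G(z)\sim g_*$ by \eqref{G}. For $r\ge1$ we have $|1+\cos\sigma|\asymp c$, so $t\chi\lesssim t/r\to0$. Thus $A_t\sim(g_*/2t)^m$ in all cases.

\emph{The integral.} Put $w=s\sqrt{t/V}$ and divide by $(g_*/2t)^me^{-d^2/4t}\sqrt{t/V}$. By \eqref{descent} and \eqref{ampG}, the part $|w|\ge1$ contributes, for some $c_0>0$,
\[
O\big(\sqrt{V/t}\;e^{-c_0V\delta/t}\big)=O(\Lambda^{-1/2}).
\]
On the part $|w|\le1$, once $\Lambda\ge1$, the integrand is dominated by a multiple of $\exp(-|s|^2/(16+16|s|))$. It converges pointwise to $e^{s^2/4}$ on the rays $\arg s=\pm\pi/3$. Along these rays $\frac1i\int e^{s^2/4}ds=\sqrt{4\pi}$. Therefore
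\[
P_t\sim C_t\,(g_*/2t)^m\sqrt{4\pi t/V}\,e^{-d^2/4t},
\]
which is the claim.

\medskip\noindent\emph{Case 2: $rd/t$ bounded.} Then $r/d\to0$, so $d^2\asymp\eta$. Put $h=t/\eta$ and $d_0^2=\eta^2+2\pi\eta$. We have
\[
h\to0,\qquad r^2\lesssim th,\qquad r\lesssim h .
\]
The function $\sigma$ is real on $(2\pi-\varphi_1,3\pi/2]$, so the integrand continues holomorphically across this segment. We may thus replace $i\R$ by the line $\re z=3\pi/2$ together with a loop around $[\varphi_1,2\pi-\varphi_1]$.

On the line, $\re\sigma=3\pi/2$ and $\sinh\im\sigma=c\sinh\im z$. So $\re\Phi\ge d_0^2+\pi\eta$ there, and the line contributes $O(t^{-m}e^{-\pi/4h})e^{-d_0^2/4t}$ to the integral.

Near $z=\pi$ write $z=\pi-\zeta$ and $\sigma=\pi-\epsilon$. Then $\cos\epsilon=c\cos\zeta$, and for small $\zeta$ and $r$,
\begin{equation}\label{local}
\begin{gathered}
\epsilon^2=\zeta^2-r^2\big(1+O(|\zeta|^2+r^2)\big),\\
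\Phi=d_0^2-2(\pi+\eta)\zeta+2\pi\epsilon+\zeta^2-\epsilon^2.
\end{gathered}
\end{equation}
As the loop we take the circle $|\zeta|=Mh$, where $M$ is a constant with $Mh\ge2r$. It surrounds the cut because $\pi-\varphi_1\le r$.

Let $\epsilon_0=\zeta\sqrt{1-r^2/\zeta^2}$, $\beta_0=\pi/2t$ and $\beta_1=(\pi+\eta)/2t$. On the circle, $\epsilon=\epsilon_0+O(r^2h)$. Hence
\[
e^{-\Phi/4t}=e^{-d_0^2/4t}e^{\beta_1\zeta-\beta_0\epsilon_0}(1+O(h)),\qquad|\beta_1\zeta-\beta_0\epsilon_0|\lesssim\frac{\eta h}t+\frac{r^2}{th}\lesssim1 .
\]
Each $f_j$ has a pole of order $2m-j$ at $\epsilon=0$. Its leading term is found by replacing $g$ with $\pi/\epsilon$ and $\partial_X$ with $\epsilon^{-1}\partial_\epsilon$. Since $t^{-j}h^{j-2m}\lesssim(th)^{-m}$ for $j\le m$, we get
\[
A_t=e^{\beta_0\epsilon_0}\Big(-\frac1{\epsilon_0}\frac{\partial}{\partial\epsilon_0}\Big)^me^{-\beta_0\epsilon_0}+O\big(h(th)^{-m}\big).
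\]
At fixed $\zeta$ we have $-\epsilon_0^{-1}\partial_{\epsilon_0}=r^{-1}\partial_r$. The substitution $\zeta=\frac r2(u+1/u)$ gives
\[
\frac1{2\pi i}\oint e^{\beta_1\zeta-\beta_0\epsilon_0}\frac{d\zeta}{\epsilon_0}=I_0\Big(r\sqrt{\beta_1^2-\beta_0^2}\Big)=I_0\Big(\frac{rd_0}{2t}\Big).
\]
So the main term of the loop integral, divided by $ie^{-d_0^2/4t}$, is
\[
2\pi\beta_0\Big(\frac1r\frac{\partial}{\partial r}\Big)^{m-1}I_0\Big(\frac{rd_0}{2t}\Big)=2\pi\beta_0\Big(\frac{d_0}{2tr}\Big)^{m-1}I_{m-1}\Big(\frac{rd_0}{2t}\Big)\gtrsim t^{-m}h^{1-m}.
\]
The errors above are $O(t^{-m}h^{2-m})$. Therefore
\begin{equation}\label{bessel}
P_t\sim\frac{\pi^2C_t}{t}\Big(\frac{d_0}{2tr}\Big)^{m-1}I_{m-1}\Big(\frac{rd_0}{2t}\Big)e^{-d_0^2/4t}.
\end{equation}

It remains to compare \eqref{bessel} with the claim. Since $g_*\sim d/r\to\infty$, the values of $\zeta$ and $\epsilon$ at $z=\varphi$ tend to $0$. They satisfy $\pi+\eta-\zeta=cg_*\sin\zeta$ and $\pi-\epsilon=g_*\sin\epsilon$. With \eqref{local} this gives
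\[
d_0^2-d^2=2g_*(c\,\zeta\sin\zeta-\epsilon\sin\epsilon)+\zeta^2-\epsilon^2\sim2g_*r^2\sim2rd .
\]
Thus $d_0\sim d$ and $e^{-d_0^2/4t}\sim e^{-d^2/4t-rd/2t}$. Moreover $V\sim r^2g_*^3/\pi^2$, so
\[
g_*^mV^{-1/2}\sim\pi(d/r)^{m-1}(rd)^{-1/2}.
\]
Substituting these equivalents shows that the two expressions agree.
\end{proof}

\subsection{Estimates for the clock}

\begin{proposition}\label{clock}
Fix $T>0$, and let $t\le T$ and $\eta\le\pi R$. Then
\begin{equation}\label{twoP}
P_t(r,\eta)\asymp\frac{(1+r)^{m-\frac12}e^{-mr}}{t^m\sqrt\tau}\Big(\frac{t+d^2}{t+rd}\Big)^{m-\frac12}e^{-d^2/4t}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $\E_\eta[(\tau/a)^j]\lesssim1$ for each fixed integer $j\ge0$;
\item[(b)] for each fixed $K$ there is $M$ such that $\mathbb P_\eta(a\le M\tau)\ge1/2$ whenever $d^2\le Kt$;
\item[(c)] $a/(\alpha t)\to1$ in $\mathbb P_\eta$-probability, uniformly as $d^2/t\to\infty$.
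\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the case $\eta=0$.} Let $\Psi(y)=e^{y^2/4t}q_t(c\cosh y)$. By \eqref{G},
\[
\frac{y}{(1+y^2)^2\sinh y}\le\frac{G(iy)}{G(0)}\le\frac y{\sinh y}.
\]
Together with \eqref{real} and $A_t\asymp(G/t)^m$, this yields
\[
\int_\R y^{2j}\Psi(y)\,dy\asymp\Psi(0)\,(1+V_0/t)^{-j-\frac12}.
\]
Taking $j=0$ gives $P_t(r,0)\asymp t^{-m-1}$ when $r^2\lesssim t$. Next, multiply the second formula in \eqref{rep} by $\lambda^{2j}$ and integrate over $\R$. This gives
\[
\int a^{-j-\frac12}\mu(da)\lesssim t^{-1/2}\int_\R\big(t^{-j}+(y/t)^{2j}\big)\Psi(y)\,dy .
\]
Since $V_0\asymp\min(r,r^2)$, it follows that
\begin{equation}\label{mom0}
\E_0[a^{-j}]\lesssim t^{-j}+\big(t(t+V_0)\big)^{-j}\lesssim\big(t\min(1,t+r^2)\big)^{-j}.
\end{equation}

\emph{Step 2: proof of \eqref{twoP} and (b).} For $d^2\ge Kt$ with $K$ large, \eqref{twoP} follows from Proposition \ref{line} and Lemma \ref{sizes}. Suppose $d^2\le Kt$. Then $r^2+\eta\lesssim t$ and $\tau\asymp t^2$. By \eqref{laplace}, Jensen's inequality and \eqref{mom0},
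\[
1\ge\frac{P_t(r,\eta)}{P_t(r,0)}\ge\exp\Big(-\frac{\eta^2}4\E_0[1/a]\Big)\gtrsim1 .
\]
So $P_t(r,\eta)\asymp t^{-m-1}$, which is \eqref{twoP} in this range. The total mass of $\mu$ is $Q(0)\lesssim t^{-m}$. Hence
\[
\mathbb P_\eta(a\ge Mt^2)\le(4\pi Mt^2)^{-1/2}Q(0)/P_t(r,\eta)\lesssim M^{-1/2},
\]
and (b) follows.

\emph{Step 3: proof of (a).} The density of $\mathbb P_\eta$ with respect to $\mathbb P_0$ increases with $a$. Thus $\E_\eta[a^{-j}]\le\E_0[a^{-j}]$, and \eqref{mom0} proves (a) when $\eta\le t+r^2$.

If $\eta>t+r^2$, then $\tau\asymp t\eta$. Since $0\le\partial_\eta d^2=2(\eta+\varphi)\lesssim1$, formulas \eqref{laplace} and \eqref{twoP} give
\[
\E_\eta\big[e^{t\eta/8a}\big]\le\frac{P_t(r,\eta-t/2)}{P_t(r,\eta)}\lesssim1 .
\]
This proves (a) in the remaining case.

\emph{Step 4: proof of (c).} Fix $\theta\in(0,1]$ and let $\eta'=(\eta^2+4\theta\alpha t)^{1/2}\le\pi R+2\sqrt T$. Primes will denote quantities attached to $\eta'$. By \eqref{saddle} and Lemma \ref{sizes},
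\[
0\le\frac{\varphi'-\varphi}{\delta}\le\frac{\eta'-\eta}{V\delta}\le\frac{2\sqrt{\alpha t}}{V\delta}\lesssim\frac{\sqrt t}d\to0 .
\]
By \eqref{V}, $V(s\varphi')\sim V(s\varphi)$ uniformly in $s\in[0,1]$. Since $\eta/\varphi=\int_0^1V(s\varphi)\,ds$, the function $\alpha$ varies by a factor $1+o(1)$ on $[\eta,\eta']$. The last formula in \eqref{saddle} then gives $d'^2-d^2\sim4\theta t$. In particular $d'\sim d$ and $g_*'\sim g_*$. Proposition \ref{line} and \eqref{laplace} now show that
\[
\E_\eta\big[e^{-\theta\alpha t/a}\big]=\frac{P_t(r,\eta')}{P_t(r,\eta)}\to e^{-\theta}.
\]
Taking $\theta=1/2$ and $\theta=1$, we see that $e^{-\alpha t/2a}\to e^{-1/2}$ in $L^2(\mathbb P_\eta)$. This proves (c).
\end{proof}

\subsection{Bounded time}

\begin{proof}[Proof of Theorem \ref{asym}]
When $d^2\ge t$ we have $\alpha t\asymp\tau$. Consider the random variable
\[
Z=\frac{e^{-k^2a}W_a(\eta)}{e^{-k^2\alpha t}W_{\alpha t}(\eta)}.
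\]
By Lemma \ref{sphere} and Proposition \ref{clock}(c), $Z\to1$ in probability. Also $Z\lesssim1+(\tau/a)^{\ell-1}$, so $Z$ is bounded in $L^2$ by Proposition \ref{clock}(a). Hence $\E_\eta Z\to1$. Inserting this and Proposition \ref{line} in \eqref{transfer} gives \eqref{asym1}. Formula \eqref{asym2} then follows from \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $t\le T$]
We claim that $\E_\eta[W_a(\eta)]\asymp W_\tau(\eta)$. The upper bound follows from $W_a/W_\tau\lesssim1+(\tau/a)^{\ell-1}$ and Proposition \ref{clock}(a). For the lower bound, $W_a\gtrsim W_\tau$ when $a\lesssim\tau$, and we use Proposition \ref{clock}(b) or (c) according to the size of $d^2/t$.

If $\eta\ge\pi R/2$ then $\tau\asymp t$, and otherwise $\pi R-\eta\asymp1$. Hence
\[
W_\tau(\eta)\asymp\tau^{-\kappa}\min(1,t+\pi R-\eta)^{-\kappa}.
\]
Now \eqref{transfer} and \eqref{twoP} give the estimate, with constants depending on $T$.
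\end{proof}

\subsection{Large time}

\begin{proof}[Proof of Theorem \ref{large}]
For $t\ge1$, the estimate of Davies and Mandouvalos \cite{DM} reads
\[
q_t(\cosh\varrho)\asymp t^{-3/2}(1+\varrho)(1+\varrho/t)^{m-1}e^{-m^2t-m\varrho-\varrho^2/4t}.
\]
If $\cosh\varrho=c\cosh y$, then $\varrho=r+|y|+O(1)$. With \eqref{real} we obtain
\[
\frac{q_t(c\cosh y)}{q_t(c)}\lesssim(1+|y|)\Big(1+\frac{|y|}t\Big)^{m-1}e^{-m|y|-\frac{y^2}{4t}}\exp\Big(-\frac{V_0y^2}{4t(1+y^2)}\Big).
\]
The two sides are comparable when $r=0$. For all $r$ and $|y|\le1$, the left side is $\gtrsim e^{-V_0y^2/4t}$. Hence, for fixed $\lambda\ge0$,
\begin{equation}\label{Q}
\begin{gathered}
1\lesssim\frac{Q(\lambda)}{q_t(c)}\Big(1+\frac{V_0}t\Big)^{1/2}\lesssim N_t(\lambda),\\
N_t(\lambda):=\int_0^\infty(1+y)\Big(1+\frac yt\Big)^{m-1}e^{(\lambda-m)y-\frac{y^2}{4t}}dy,
\end{gathered}
\end{equation}
and the upper bound is attained, up to a constant, at $r=0$. The integral $N_t(\lambda)$ is comparable to $1$, $t$ or $t^{3/2}e^{(\lambda-m)^2t}$ according as $\lambda<m$, $\lambda=m$ or $\lambda>m$.

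By Proposition \ref{mix}, $h_t(r)=c^{-k}e^{-(2mk+k^2)t}Q(k)$. Since $k<m$, we recover the known estimate \cite{ADY}
\begin{equation}\label{base}
h_t(r)\asymp t^{-3/2}(1+r)(1+r/t)^{m-\frac32}e^{-(m+k)^2t-(m+k)r-r^2/4t},\qquad t\ge1 .
\end{equation}

The spectral gap of $F$ is $\lambda_1$. So for all $a>0$,
\[
\Big|s_a(\eta)-\frac1{\operatorname{vol}F}\Big|\le s_a(0)-\frac1{\operatorname{vol}F}\asymp(1+a^{-\ell/2})e^{-\lambda_1a}.
\]
Therefore
\begin{equation}\label{gap}
\sup_\eta\Big|p_t(r,\eta)-\frac{h_t(r)}{\operatorname{vol}F}\Big|\asymp\int(1+a^{-\ell/2})e^{-\lambda_1a}\mu^k_{t,r}(da).
\end{equation}
Let $K_t(r',r)$ be the kernel of $e^{t(J_k-\lambda_1\tanh^2r)}$. The right side of \eqref{gap} is at least $K_t(0,r)$, and we show that it is also $\lesssim K_t(0,r)$.

For $t=1$ it is comparable to $p_1(r,0)$. By the bounded time case of Theorem \ref{main} and by \eqref{base}, we have $p_1(r,0)\asymp h_1(r)\asymp K_1(0,r)$. For $t>1$ we use $\mathcal A_t^{-\ell/2}\le\mathcal A_1^{-\ell/2}$ and the Markov property at time $1$. They bound the right side of \eqref{gap} by a multiple of
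\[
\int K_1(0,r')K_{t-1}(r',r)\,dv_k(r')=K_t(0,r).
\]
Finally, Proposition \ref{mix} gives $K_t(0,r)/h_t(r)=e^{-\lambda_1t}Q(\nu)/Q(k)$. By \eqref{Q}, the supremum of this ratio over $r$ is comparable to $e^{-\lambda_1t}N_t(\nu)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
If $\nu>m$, then $(\nu-m)^2<\nu^2-k^2=\lambda_1$. So the rate in Theorem \ref{large} always tends to $0$, and there is $T\ge1$ such that $p_t(r,\eta)\asymp h_t(r)$ for $t\ge T$. For such $t$, since $0\le d^2-r^2\lesssim1$, the expression in Theorem \ref{main} is comparable to \eqref{base}. The range $t\le T$ was treated above.
\end{proof}

\section{The quaternionic anti-de Sitter space and the twistor space of $\bH H^n$}\label{sec-ex}

On $\mathbf{AdS}^{4n+3}(\bH)$, Theorem \ref{main} states that for $t\le1$,
\[
p_t(r,\eta)\asymp\frac{(1+r)^{2n-\frac12}e^{-(2n+1)r}}{t^{2n+\frac32}\min(1,t+d^2)^{3/2}\,(t+\pi-\eta)}\Big(\frac{t+d^2}{t+rd}\Big)^{2n-\frac12}e^{-d^2/4t}.
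\]
Formula \eqref{asym2} covers the three off-diagonal cases considered in \cite{BDW} and the transitions between them. It also covers $\eta=\pi$. For fixed $r>0$ and $t\to0$,
\begin{align*}
p_t(r,\pi)&\sim\frac{(\pi+\varphi)^2(d/\sinh r)^{2n}}{t\,(4\pi t)^{2n+\frac32}\cosh r\,\sqrt V}\,e^{-d^2/4t},\\
p_t(0,\pi)&\sim\frac{3^{2n-1}\pi^{2n}}{2^{8n-1}(2n-1)!\,t^{4n+2}}\,e^{-3\pi^2/4t}.
\end{align*}
For fixed $0<\eta<\pi$,
\[
p_t(0,\eta)\sim\frac{(\pi+\eta)\,\eta^{2n-1}}{4\pi\sin\eta\;2^{6n}(2n-1)!\,t^{4n+1}}\Big(1+\frac\eta{2\pi}\Big)^{2n-1}e^{-\frac{2\pi\eta+\eta^2}{4t}}.
\]
The factor $(1+\eta/2\pi)^{2n-1}$ is absent from the corresponding formula in the 2018 preprint of \cite{BDW}. It arises because every term $f_j$ of $A_t$ contributes to the leading order on the vertical axis. The rate in Theorem \ref{large} is $te^{-3t}$ for $n=1$ and $e^{-3t}$ for $n\ge2$.

On the twistor space $\C H_1^{2n+1}$, where $\eta\in[0,\pi/2]$, we get for $t\le1$
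\[
p_t(r,\eta)\asymp\frac{(1+r)^{2n-\frac12}e^{-(2n+1)r}}{t^{2n+1}\min(1,t+d^2)\,(t+\frac\pi2-\eta)^{1/2}}\Big(\frac{t+d^2}{t+rd}\Big)^{2n-\frac12}e^{-d^2/4t}.
\]
The rate in Theorem \ref{large} is now $t^{3/2}e^{-7t}$ for $n=1$ and $e^{-8t}$ for $n\ge2$.

\section{Further developments}\label{sec-fur}

Two questions are not settled here. First, Theorem \ref{asym} is uniform but gives no rate of convergence. The estimates leading to \eqref{bessel} suggest a relative error of order $t/d^2$. Second, the universal cover of the complex anti-de Sitter space has a noncompact fiber. Proposition \ref{line} and \eqref{twoP} describe its heat kernel only for bounded $t$ and $\eta$.

\end{document}
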